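\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{convention}[theorem]{Convention}

\newcommand{\sphere}{\mathbb{S}^2}
\newcommand{\Sphere}{\mathbb{S}^3}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\intvl}{\mathrm{I}}

\begin{document}
\title{Homogeneous links, Seifert surfaces, generating discs and the sandpile group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper contains a short proof of a theorem of Banks.

\emph{A non-split homogeneous link whose Alexander polynomial has leading coefficient $\pm1$, $\pm2$ or $\pm3$ bounds only one incompressible Seifert surface.}

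The topological step is a pigeonhole argument in a single disc, and the combinatorial step is a maximum principle on a digraph. The latter also gives Banks' finiteness theorem for an arbitrary leading coefficient, with an explicit bound.
\end{abstract}

\tableofcontents

%------------------------------

\section{Introduction}

The polynomial $\Delta_L(t)$ introduced by Alexander in \cite{Alexander} gives a lower bound for the genus of a link $L$. This bound is exact for alternating links, by work of Crowell (\cite{Crowell}) and Murasugi (\cite{Murasugi}). Cromwell (\cite{Cromwell}) showed the same for homogeneous links, a class containing all alternating and all positive links.

The leading coefficient $a_g$ of $\Delta_L(t)$ says more about the Seifert surfaces for $L$. Juh\'asz obtained the following from sutured Floer homology.

\begin{theorem}[\cite{Juhasz} Corollary 2.4]\label{juhaszthm}
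For an alternating knot with $|a_g|<2^{n+1}$, where $n\geq1$, a family of disjoint, pairwise non-isotopic minimal genus Seifert surfaces has at most $n$ members. When $|a_g|<4$, the minimal genus Seifert surface is unique.
\end{theorem}

Banks strengthened the last statement, and also described the links with a given value of $a_g$.

\begin{theorem}[\cite{Banks} Theorem 1.3]\label{mainthm}
A non-split homogeneous link with $|a_g|<4$ has exactly one incompressible Seifert surface up to isotopy.
\end{theorem}

\begin{theorem}[see \cite{Banks} Theorem 1.4]\label{finitethm}
Let $\mathcal{S}_n$ be the finite set of surfaces given by Seifert's algorithm from connected special alternating diagrams with fewer than $n^3$ crossings. Every non-split homogeneous link with $|a_g|\leq n$ has a minimal genus Seifert surface assembled from members of $\mathcal{S}_n$ by taking Murasugi sums and plumbing on Hopf bands. When $|a_g|$ is prime, all but one of the members used are discs.
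\end{theorem}

Our purpose is to give simpler proofs of these two theorems. The bound $n^3$ is a by-product; in \cite{Banks} the finite set comes from a compactness argument.

We keep the outline of \cite{Banks}: break a Seifert surface into special alternating pieces, remove Hopf bands, control the digraphs of what is left, and use Kakimizu's theorem to consider only disjoint surfaces. The two substantial steps are done differently.

The first is the control of the digraphs. In \cite{Banks} this uses the spanning tree formulae of both Crowell and Murasugi, flypes, a limiting infinite digraph and, for $|a_g|<4$, a case analysis of subgraphs. Here $|a_g|$ is viewed as the order of a sandpile group, and a maximum principle shows that each digraph has at most $|a_g|$ vertices. Theorem \ref{mainthm} therefore involves only digraphs with two or three vertices. The principle is a directed form of the injectivity of the Abel--Jacobi map of a graph (\cite{BHN}, \cite{BakerNorine}), and related results for latin bitrades are in \cite{CW}, \cite{DHK}. The description of the Seifert matrix as a Laplacian, on which this rests, is also known (see \cite{Manchon}).

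The second is uniqueness. In \cite{Banks} this is drawn from Kobayashi's almost product sutured manifolds (\cite{Kobayashi}), using his results on product disc decompositions and his calculations for three particular surfaces. Baker and Manjarrez-Guti\'errez (\cite{BMG}) have since developed that approach further. We replace it with the notion of a \emph{generating disc}. No intersections between surfaces need to be simplified, and the three surfaces are dealt with by looking at loops in a graph with two vertices. Beyond textbook material, we quote only Kakimizu's theorem and the classical criterion for a 3--manifold to be a product.

Section \ref{prelimsec} fixes conventions and develops generating discs. Section \ref{alexsec} expresses the leading coefficient in terms of a digraph. In Section \ref{graphsec} we bound the size of this digraph and deduce Theorem \ref{finitethm}. Theorem \ref{mainthm} is proved in Section \ref{proofsec}.

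%------------------------------

\section{Preliminaries}\label{prelimsec}

\subsection{Links and Seifert surfaces}

\begin{convention}
Links are oriented and lie in $\Sphere$. A \textit{spanning surface} for $L$ is a compact oriented surface with oriented boundary $L$ and no closed components. A \textit{Seifert surface} is a connected spanning surface. Isotopy, disjointness and incompressibility of spanning surfaces refer to the exterior of $L$.
\end{convention}

\begin{theorem}[\cite{Kakimizu92} Theorem A]\label{kakimizuthm}
Any two incompressible spanning surfaces for a non-split link are joined by a finite sequence of incompressible spanning surfaces in which consecutive terms can be isotoped to be disjoint.
\end{theorem}

\begin{definition}
For a Seifert surface $R$ with Seifert matrix $A$, put $a(R)=|\det A|$. Thus $a(R)=1$ if $R$ is a disc or a Hopf band.
\end{definition}

\begin{lemma}[see \cite{Lickorish} Chapter 6]\label{seifertlemma}
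Let $R$ be a Seifert surface for $L$ with $a(R)\neq0$. Then the highest and lowest coefficients of $\Delta_L(t)$ have absolute value $a(R)$, every spanning surface for $L$ is connected, and $R$ has minimal genus and is incompressible.
\end{lemma}
\begin{proof}
Up to units $\Delta_L(t)=\det(tA-A^T)$, which has degree $b_1(R)$ and has leading and constant coefficients $\pm\det A$. So no Seifert surface has a smaller Seifert matrix. A disconnected spanning surface could be tubed to give a Seifert matrix with a zero row and matching zero column, forcing $\Delta_L=0$. Hence $R$ maximises Euler characteristic among all spanning surfaces, and cannot be compressed.
\end{proof}

\subsection{Sutured manifolds and generating discs}

\begin{definition}
The \textit{complementary sutured manifold} $M(R)$ of a Seifert surface $R$ for $L$ is $\Sphere$ cut open along $R$. Its boundary consists of two copies $R_+,R_-$ of $R$, which meet along the \textit{suture} $L$.

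Say $R$ is a \textit{fibre} if $M(R)$ is homeomorphic to $R\times\intvl$ with each interval over $\partial R$ pinched to a point, and with $R_+,R_-$ as the two ends. Discs and Hopf bands are fibres.
\end{definition}

\begin{definition}
Let $W$ be a properly embedded disc in $M(R)$ whose boundary crosses $L$ transversely in $2k$ points, where $k\geq2$. These \textit{corners} divide $\partial W$ into $2k$ \textit{sides}, lying alternately in $R_+$ and $R_-$. Call $W$ a \textit{generating disc} for $R$ if, for each sign $\varepsilon$ and each arc $\alpha\subset W$ joining two different sides in $R_\varepsilon$, the map
\[
\pi_1(R_\varepsilon\cup\alpha)\longrightarrow\pi_1(M(R))
\]
is onto.
\end{definition}

\begin{theorem}[see \cite{Hempel} Theorem 10.2]\label{productthm}
Let $N$ be a compact, connected, orientable, irreducible 3--manifold and $T\subset\partial N$ a compact, connected surface with $\partial T\neq\emptyset$. If $\pi_1(T)\to\pi_1(N)$ is an isomorphism then $(N,T)$ is homeomorphic to $(T\times\intvl,T\times\{0\})$.
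\end{theorem}

\begin{proposition}\label{uniqueprop}
Let $R$ be a Seifert surface for a non-split link $L$, with $a(R)\neq0$. If $R$ is a fibre or has a generating disc then every incompressible Seifert surface $T$ for $L$ is isotopic to $R$.
\end{proposition}
\begin{proof}
By Lemma \ref{seifertlemma} and Theorem \ref{kakimizuthm}, it is enough to treat the case $T\cap R=L$. The closed connected surface $R\cup T$ then divides $\Sphere$ into two manifolds $N_+,N_-$, which are irreducible by Alexander's theorem. Label them so that $M=M(R)$ is $N_+\cup_T N_-$ with $\partial N_\pm=R_\pm\cup T$. By the loop theorem, $\pi_1(T)$ injects into both $\pi_1(N_+)$ and $\pi_1(N_-)$, and so
\[
\pi_1(M)=\pi_1(N_+)*_{\pi_1(T)}\pi_1(N_-).
\]

We claim that $\pi_1(N_\varepsilon)\to\pi_1(M)$ is onto for some sign $\varepsilon$. This is clear if $R$ is a fibre. Otherwise, make $T$ transverse to a generating disc $W$ with $2k$ sides. Then $W\cap T$ consists of some circles together with $k$ arcs pairing up the corners. The arcs cut $W$ into $k+1$ discs. As $2k>k+1$, one of these discs contains two sides of $W$. Join those sides by an arc $\alpha$ running close to the boundary of that disc, so that $\alpha$ misses $T$. Then $\alpha$ lies in one $N_\varepsilon$ and has both ends on $R_\varepsilon$. Since $R_\varepsilon\cup\alpha\subset N_\varepsilon$, the claim follows.

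The two factors of an amalgamated product intersect in the amalgamated subgroup, so $\pi_1(N_{-\varepsilon})=\pi_1(T)$. By Theorem \ref{productthm}, $N_{-\varepsilon}$ is a product, across which $T$ is isotopic to $R$ keeping $L$ fixed.
\end{proof}

\subsection{Special alternating diagrams and Murasugi sums}\label{specialsec}

\begin{definition}\label{sumdefn}
Let a sphere $\Sigma$ divide $\Sphere$ into balls $B_1,B_2$, and let $R_i\subset B_i$ be Seifert surfaces that both meet $\Sigma$ in the same oriented polygon $P$. Suppose the edges of $P$ alternate between arcs of $\partial R_1$ properly embedded in $R_2$ and arcs of $\partial R_2$ properly embedded in $R_1$. Then $R_1\cup R_2$ is a \textit{Murasugi sum} of $R_1$ and $R_2$. It is a boundary connected sum if $P$ has two edges, and a \textit{plumbing} if $P$ has four. Summing with a disc has no effect, up to ambient isotopy.
\end{definition}

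A connected diagram $D\subset\sphere$ is \textit{special} if each Seifert circle bounds a region of $D$. Call these regions black and the others white. Seifert's algorithm gives the surface $R(D)$ made of the black regions and one half-twisted band for each crossing. The diagram is alternating exactly when all the bands twist with the same handedness.

A diagram is \textit{homogeneous} (\cite{Cromwell}) if it can be put together from special alternating diagrams by connected sums and $*$--products. A $*$--product glues two diagrams along a Seifert circle, with one on each side of it. Both operations act as Murasugi sums on the surfaces from Seifert's algorithm. Thus a non-split homogeneous link bounds an iterated Murasugi sum of surfaces $R(D)$, with each $D$ connected, special and alternating. This is all we use about homogeneous links.

\subsection{Generating discs under Murasugi summation}

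Let $R=R_1\cup R_2$ be as in Definition \ref{sumdefn}. The statements below are unaffected by reversing the orientation of $R$, so we assume that the positive side of $P$ faces $B_1$.

\begin{lemma}\label{multlemma}
$a(R)=a(R_1)\,a(R_2)$.
\end{lemma}
\begin{proof}
We have $H_1(R)=H_1(R_1)\oplus H_1(R_2)$. The positive push-off of a curve on $R_1$ lies in the interior of $B_1$, so it links no curve on $R_2$. The Seifert matrix is therefore block triangular.
\end{proof}

The first part of the next lemma is due to Stallings (\cite{Stallings}), and the description of $M(R)$ in its proof is a standard one (see \cite{Gabai}, \cite{Banks}).

\begin{lemma}\label{sumlemma}
Suppose $R_2$ is a fibre. If $R_1$ is a fibre then so is $R$. If $R_1$ has a generating disc then so does $R$.
\end{lemma}
\begin{proof}
Let $P'$ be the closure of $\Sigma\setminus P$. Regarding $B_2$ as a thickening of $P$, we see that $B_1$ cut along $R_1$ is $M(R_1)$, with $P'$ as the copy of $P$ in $(R_1)_-$. In the same way $B_2$ cut along $R_2$ is $M(R_2)$, with $P'$ as the copy of $P$ in $(R_2)_+$. Hence $M(R)=M(R_1)\cup_{P'}M(R_2)$.

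Write $(R_2)_+=P'\cup F$, where $F$ meets $P'$ in the union $\rho$ of the edges of $P'$ that lie in $\partial R_1$. The pinched product $M(R_2)$ splits accordingly into $P'\times\intvl$ and $F\times\intvl$. The first of these is just a collar on the disc $P'\subset\partial M(R_1)$. So $M_1=M(R_1)\cup(P'\times\intvl)$ is a copy of $M(R_1)$ in which the arcs $\rho$ of the suture have been widened to bigons $\rho\times\intvl$. The rest of $\partial M_1$ consists of the copies of $R_1$ in $R_+$ and $R_-$, which we again call $(R_1)_\pm$. We have
\[
M(R)=M_1\cup_{\rho\times\intvl}(F\times\intvl).
\]
If $R_1$ is a fibre, the two product structures combine to show that $R$ is a fibre.

Now let $W$ be a generating disc for $R_1$. The arcs of $\rho$ are disjoint, so by an isotopy of $M(R_1)$ preserving the suture we can slide the corners of $W$ off $\rho$. Then $W\subset M_1$ misses the bigons, and is properly embedded in $M(R)$ with the same sides as before. Let $\alpha\subset W$ join two different sides in $R_\varepsilon$. Pushing $F\times\intvl$ towards one end deformation retracts $M(R)$ onto $M_1\cup R_\varepsilon$. Any loop based in $R_\varepsilon$ is thus homotopic to a product of paths in $R_\varepsilon$ and paths in $M_1$ with ends on $(R_1)_\varepsilon$. Since $W$ is a generating disc for $R_1$, each path of the second kind can be homotoped into $(R_1)_\varepsilon\cup\alpha$ keeping its ends fixed. Hence $W$ is a generating disc for $R$.
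\end{proof}

%------------------------------

\section{The Alexander polynomial}\label{alexsec}

\subsection{The digraph of a special alternating diagram}

\begin{convention}
Digraphs are finite and may have loops and multiple edges. An edge $e$ runs from $\iota(e)$ to $\tau(e)$. It \textit{enters} a set $S$ of vertices if $\tau(e)\in S$ and $\iota(e)\notin S$. A digraph is \textit{balanced} if in-degree equals out-degree at each vertex. In that case as many edges leave any set as enter it.
\end{convention}

Fix a connected special alternating diagram $D$ with at least one crossing, and let $R=R(D)$. Each band of $R$ contains a vertical \textit{crossing arc} joining the understrand to the overstrand. Each white region $v$ gives a disc $W_v$ whose interior misses $R$ and whose boundary runs alternately along the link and along crossing arcs. At a crossing arc, the two white corners reach $R$ from opposite sides.

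\begin{definition}[see \cite{Murasugi}]
The connected plane digraph $\G=\G(D)$ has the set $V$ of white regions as its vertices. It has one edge through each crossing, directed from the negative side of $R$ to the positive side. Its dual graph $\G^*$ has a vertex in each black region and an edge $e^*$ along each band, and we regard it as a spine of $R$.

Let $\Theta$ be the graph with an upper vertex, a lower vertex, and one edge from the first to the second for each $v\in V$. This edge is also called $v$.
\end{definition}

\begin{lemma}\label{modellemma}
\begin{itemize}
\item[(1)] Around each vertex of $\G$ the edges point alternately in and out. So $\G$ is balanced and its faces are bounded by directed cycles.
\item[(2)] The $W_v$ give disjoint properly embedded discs in $M(R)$. The sides of $W_v$ are given by its crossing arcs: one in $R_+$ for each edge ending at $v$, and one in $R_-$ for each edge starting at $v$.
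\item[(3)] There is a homotopy equivalence $p\colon M(R)\to\Theta$ sending each $W_v$ to the midpoint of $v$. It maps $e^*\subset R_+$ onto the edge $\tau(e)$ and $e^*\subset R_-$ onto the edge $\iota(e)$, running along it once.
\end{itemize}
\end{lemma}
\begin{proof}
Walk along $\G^*$ around the region $v$. On each band the positive normal to $R$ makes a half turn about the direction of travel, always in the same sense. It therefore points in turn upwards, towards $v$, downwards and away from $v$, and is horizontal at the crossing arcs. This proves (1).

Shave a thin neighbourhood of the link off $M(R)$, so that the suture becomes the core of a union of annuli. The discs $W_v$ are now disjoint and properly embedded. By (1), consecutive crossing arcs of $W_v$ lie on opposite sides of $R$, so $\partial W_v$ passes once across an annulus between them. This gives (2).

The discs cut $M(R)$ into two balls, one above $\sphere$ and one below. Define $p$ by collapsing a product neighbourhood of each disc to an edge and what remains of each ball to a vertex. On the positive side of $R$, the edge $e^*$ meets the discs only at its crossing arc, where it passes through $W_{\tau(e)}$. On the negative side it passes through $W_{\iota(e)}$ instead. This gives (3).
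\end{proof}

\subsection{The sandpile group}

\begin{definition}
Let $\G$ be a connected balanced digraph with vertex set $V$. Write $\Z^V_0$ for the group of integer combinations of vertices whose coefficients sum to zero. The \textit{sandpile group} $K(\G)$ is the quotient of $\Z^V_0$ by the elements
\[
\delta_v=\sum_{\iota(e)=v}\big(v-\tau(e)\big),\qquad v\in V.
\]
Since $\G$ is balanced, $\sum_v\delta_v=0$.
\end{definition}

\begin{lemma}\label{grouplemma}
Let $\G=\G(D)$. If $K(\G)$ is finite then $a(R(D))=|K(\G)|$.
\end{lemma}
\begin{proof}
By Alexander duality, a Seifert matrix represents the map $H_1(R_+)\to H_1(M(R))$. It therefore suffices to show that the cokernel of this map is $K(\G)$. Use $p$ to identify $H_1(M(R))$ with $H_1(\Theta)=\Z^V_0$. The group $H_1(R_+)$ is generated by the walks in $\G^*$ around the white regions. By Lemma \ref{modellemma}, the image of the walk around $v$ alternates between the edge $v$, taken in one direction, and the edges $\tau(e)$ with $\iota(e)=v$, taken in the other. Its class is $\pm\delta_v$.
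\end{proof}

%------------------------------

\section{The size of the digraphs}\label{graphsec}

\subsection{Bounding the number of vertices}

\begin{lemma}[compare \cite{BakerNorine} Section 4]\label{maxlemma}
Let $\G$ be a connected balanced digraph. Then $K(\G)$ is finite. If $u,v$ are distinct vertices and $j(v-u)=0$ in $K(\G)$, where $j\geq1$, then some set of vertices containing $v$ but not $u$ is entered by at most $j$ edges.
\end{lemma}
\begin{proof}
Let $f\colon V\to\Z$ be non-constant, and let $S$ be the set on which $f$ is largest. The coefficient of a vertex $w$ in $\xi=\sum_{x\in V} f(x)\delta_x$ is
\[
\xi_w=\sum_{\tau(e)=w}\big(f(w)-f(\iota(e))\big).
\]
Hence $\sum_{w\in S}\xi_w$ is at least the number of edges entering $S$. This number is positive, as $\G$ is connected and balanced. In particular $\xi\neq0$. So the $\delta_x$ span a subgroup of rank $|V|-1$, and $K(\G)$ is finite.

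If $j(v-u)=0$ in $K(\G)$, choose $f$ with $\xi=j(v-u)$. Positivity of $\sum_{w\in S}\xi_w$ forces $v\in S$ and $u\notin S$, and the sum then equals $j$.
\end{proof}

\begin{definition}
A connected balanced digraph is \textit{basic} if it has no loop and no cut vertex, and every in-degree is at least 2. Such a digraph has at least two vertices. A \textit{basic surface} is a surface $R(D)$ for which $\G(D)$ is basic.
\end{definition}

\begin{proposition}\label{boundprop}
A basic digraph $\G$ with $|K(\G)|=n$ has at most $n$ vertices and fewer than $n^3$ edges.
\end{proposition}
\begin{proof}
We prove $|V|\leq n$ by induction on $|V|$. Suppose first that every non-empty proper subset of $V$ is entered by at least two edges. Fix $u\in V$. By Lemma \ref{maxlemma} with $j=1$, the elements $v-u$ for $v\in V$ are distinct in $K(\G)$, as required.

Otherwise, $V$ has a partition into sets $V_1,V_2$ joined by just two edges, $u_1\to v_2$ and $u_2\to v_1$, where $u_i,v_i\in V_i$. Here $u_i\neq v_i$, since otherwise this vertex would be a cut vertex or, if it were all of $V_i$, would have in-degree 1. Replace the two edges by $u_1\to v_1$ and $u_2\to v_2$. This gives loopless digraphs $\G_1,\G_2$ on $V_1,V_2$, and changes no degrees. Any path in the underlying graph of $\G$ between vertices of $V_i$ can be shortened to one in $\G_i$ using the new edge. So each $\G_i$ is connected without cut vertices, and is therefore basic.

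Now $\Z^V_0=\Z^{V_1}_0\oplus\Z^{V_2}_0\oplus\Z(v_1-v_2)$. In $\G$ we have $\sum_{w\in V_1}\delta_w=v_1-v_2$, so the last summand vanishes in $K(\G)$. Modulo this summand, the elements $\delta_w$ for $\G$ agree with those for $\G_1$ and $\G_2$. Thus $K(\G)\cong K(\G_1)\oplus K(\G_2)$. By induction, and since $|V_i|\geq2$,
\[
n\geq|V_1|\,|V_2|\geq|V_1|+|V_2|.
\]

Finally, $n(v-u)=0$ in $K(\G)$ for all $u\neq v$. By Lemma \ref{maxlemma}, at most $n$ edges run from $u$ to $v$. So there are at most $n^2(n-1)$ edges.
\end{proof}

\begin{remark}
By the matrix-tree theorem, $|K(\G)|$ counts the directed spanning trees of $\G$ with a given origin. Apart from the single vertex, the prime digraphs considered in \cite{Banks} Section 4 are basic. Proposition \ref{boundprop} thus includes the finiteness theorem for digraphs proved there, and does not need planarity.
\end{remark}

\subsection{Reduction to basic digraphs}

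\begin{definition}
A surface is \textit{assembled} if it is obtained from discs and basic surfaces by repeatedly taking Murasugi sums and plumbing on Hopf bands.
\end{definition}

\begin{lemma}\label{assemblelemma}
Every non-split homogeneous link has an assembled Seifert surface.
\end{lemma}
\begin{proof}
By Section \ref{specialsec}, we need only show that $R=R(D)$ is assembled when $D$ is connected, special and alternating. We induct on the number of bands. If there is at most one, $R$ is a disc. So suppose there are at least two, and that $\G=\G(D)$ is not basic.

If $\G$ has a loop or a cut vertex, some simple closed curve in $\sphere$ meets $\G$ in a single vertex and has edges of $\G$ on both sides. This curve passes through one white region and one black region. It splits $R$ as a boundary connected sum of two surfaces of the same kind, each with fewer bands.

Otherwise some vertex $v$ has in-degree 1, so the region $v$ is a bigon between two different bands $b,b'$. Removing $b'$ leaves a connected surface $R'$ of the same kind. The band $b'$ is attached to $R'$ at the ends of a cocore $c$ of $b$, and runs parallel to $c$ across $W_v$, on one side of $R'$. Together with a neighbourhood of $c$ it forms an unknotted annulus with two half twists of the same handedness. Thus $R$ is $R'$ with a Hopf band plumbed on.
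\end{proof}

\begin{proof}[Proof of Theorem \ref{finitethm}]
Let $R$ be an assembled Seifert surface for the link, and let $\G_1,\dots,\G_m$ be the digraphs of its basic pieces. Lemmas \ref{multlemma}, \ref{grouplemma} and \ref{maxlemma} give $a(R)=\prod_i|K(\G_i)|\neq0$. By Lemma \ref{seifertlemma}, $R$ has minimal genus and
\begin{equation}\label{producteq}
|a_g|=a(R)=\prod_{i=1}^m|K(\G_i)|.
\end{equation}
Each factor is at most $n$, so by Proposition \ref{boundprop} each basic piece lies in $\mathcal{S}_n$, as does the disc. The same proposition shows that each factor is at least 2. Hence $m=1$ when $|a_g|$ is prime.
\end{proof}

%------------------------------

\section{Proof of Banks' theorem}\label{proofsec}

\subsection{Proof}

The digraphs in the next lemma are those found in \cite{Banks} Section 5; see also \cite{MS}.

\begin{lemma}\label{listlemma}
Let $\G$ be basic with $|K(\G)|\leq3$. Then either
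\begin{itemize}
\item[(A)] $\G$ has two vertices and $k$ edges in each direction, where $k\in\{2,3\}$, or
\item[(B)] $\G$ has three vertices and one edge from each vertex to each other vertex.
\end{itemize}
\end{lemma}
\begin{proof}
By Proposition \ref{boundprop}, $\G$ has two or three vertices. If it has two, with $k\geq2$ edges each way, then $K(\G)=\Z/k\Z$, and (A) holds.

Suppose it has three. Being balanced, $\G$ consists of $c\geq0$ copies of one directed triangle, together with $x$, $y$ and $z$ pairs of opposite edges along the three sides. The in-degrees are $x+y+c$, $y+z+c$ and $z+x+c$. Discarding the coordinate and the relation belonging to one vertex gives
\[
|K(\G)|=\det\begin{pmatrix}x+y+c&-y-c\\-y&y+z+c\end{pmatrix}
=xy+yz+zx+c(x+y+z)+c^2.
\]
So $c\leq1$. If $c=1$, the condition on in-degrees makes at least two of $x,y,z$ positive, and then $|K(\G)|\geq1+2+1$. Hence $c=0$. As there is no cut vertex, $x,y,z$ are all positive, and so they all equal 1.
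\end{proof}

\begin{lemma}\label{disclemma}
A basic surface $R=R(D)$ with $a(R)\leq3$ has a generating disc.
\end{lemma}
\begin{proof}
By Lemma \ref{grouplemma}, $\G=\G(D)$ is as in Lemma \ref{listlemma}. Let $v$ be any vertex. The disc $W_v$ has at least four sides, and we show that it is a generating disc. Let $\alpha\subset W_v$ join two different sides in $R_+$. The argument for $R_-$ is the same, with $\iota$ in place of $\tau$.

The two sides correspond to distinct edges $e_1,e_2$ with $\tau(e_1)=\tau(e_2)=v$. Extend $\alpha$ along these sides so that it joins the midpoints of $e_1^*$ and $e_2^*$ in $\G^*\subset R_+$. The map $p$ of Lemma \ref{modellemma} is constant on $\alpha$. It suffices to show that $p_*\colon\pi_1(\G^*\cup\alpha)\to\pi_1(\Theta)$ is onto.

In case (A), both $\G^*$ and $\Theta$ are circles, and $p$ wraps the first $k$ times around the second. The ends of $\alpha$ are different points of one fibre of this covering. So $\alpha$ and an arc of $\G^*$ form a loop of degree $j$, with $0<j<k$. Since $k$ is prime, $j$ and $k$ generate $\pi_1(\Theta)=\Z$.

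In case (B), each pair of opposite edges forms a circle with the rest of $\G$ on one side. The faces of $\G$ are therefore three bigons and two triangles. The vertices $q_1,q_2$ of $\G^*$ in the triangles are joined by three paths $\beta_1,\beta_2,\beta_3$ of length two, one through each bigon, and $p(q_1)=p(q_2)$. If the $i$th bigon has vertices $u,w$, then $p(\beta_i)$ is the loop formed by the edges $u,w$ of $\Theta$. These three loops generate $\pi_1(\Theta)$.

Each triangle is a directed cycle, so contains just one of $e_1,e_2$. Adding half of $e_1^*$ and half of $e_2^*$ to $\alpha$ thus gives a path $\beta$ from $q_1$ to $q_2$. Its image runs from $p(q_1)$ to the midpoint of $v$ and straight back, so is null-homotopic. The images of the loops $\beta_i\beta^{-1}$ therefore generate $\pi_1(\Theta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
We show, by induction on its construction, that an assembled surface $R$ is a fibre if $a(R)=1$ and has a generating disc if $a(R)\in\{2,3\}$.

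Discs and Hopf bands are fibres. A basic surface has $a(R)\geq2$ by Proposition \ref{boundprop}, and is covered by Lemma \ref{disclemma}. Suppose $R$ is a Murasugi sum of $R_1$ and $R_2$, and $1\leq a(R)\leq3$. By Lemma \ref{multlemma} we may number the summands so that $a(R_2)=1$ and $a(R_1)=a(R)$. Then $R_2$ is a fibre, and Lemma \ref{sumlemma} completes the induction.

Now let $L$ be a non-split homogeneous link with $|a_g|<4$. It has an assembled Seifert surface $R$ by Lemma \ref{assemblelemma}, and $1\leq a(R)\leq3$ by (\ref{producteq}). This surface is incompressible by Lemma \ref{seifertlemma}, and is the only incompressible Seifert surface for $L$ by Proposition \ref{uniqueprop}.
\end{proof}

\subsection{Limitations of the method}

The hypothesis $|a_g|<4$ cannot be weakened to $|a_g|\leq4$. The alternating knot $7_4$ has $|a_g|=4$, and has two minimal genus Seifert surfaces that are not isotopic in its exterior (see \cite{Kakimizu05}). By Proposition \ref{uniqueprop}, neither has a generating disc. A generating disc rules out a second surface but gives no way of counting surfaces when there are several, so our argument does not reach the cases $n\geq2$ of Theorem \ref{juhaszthm}.

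%------------------------------

\begin{thebibliography}{99}

\bibitem{Alexander}
J.~W. Alexander, Topological invariants of knots and links, \emph{Trans. Amer. Math. Soc.} 30 (1928), 275--306.

\bibitem{BHN}
R.~Bacher, P.~de~la Harpe and T.~Nagnibeda, The lattice of integral flows and the lattice of integral cuts on a finite graph, \emph{Bull. Soc. Math. France} 125 (1997), 167--198.

\bibitem{BMG}
K.~L. Baker and F.~Manjarrez-Guti\'errez, Handle numbers of guts of sutured manifolds and nearly fibered knots, arXiv:2305.08928.

\bibitem{BakerNorine}
M.~Baker and S.~Norine, Riemann--Roch and Abel--Jacobi theory on a finite graph, \emph{Adv. Math.} 215 (2007), 766--788.

\bibitem{Banks}
J.~E. Banks, Homogeneous links, Seifert surfaces, digraphs and the reduced Alexander polynomial, arXiv:1101.1412.

\bibitem{CW}
N.~J. Cavenagh and I.~M. Wanless, Latin trades in groups defined on planar triangulations, arXiv:0807.2707.

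\bibitem{Cromwell}
P.~R. Cromwell, Homogeneous links, \emph{J. London Math. Soc. (2)} 39 (1989), 535--552.

\bibitem{Crowell}
R.~Crowell, Genus of alternating link types, \emph{Ann. of Math. (2)} 69 (1959), 258--275.

\bibitem{DHK}
A.~Dr\'apal, C.~H\"am\"al\"ainen and V.~Kala, Latin bitrades, dissections of equilateral triangles and abelian groups, arXiv:0907.1789.

\bibitem{Gabai}
D.~Gabai, The Murasugi sum is a natural geometric operation, \emph{Contemp. Math.} 20 (1983), 131--143.

\bibitem{Hempel}
J.~Hempel, \emph{3--Manifolds}, Ann. of Math. Studies 86, Princeton University Press, 1976.

\bibitem{Juhasz}
A.~Juh\'asz, Knot Floer homology and Seifert surfaces, \emph{Algebr. Geom. Topol.} 8 (2008), 603--608.

\bibitem{Kakimizu92}
O.~Kakimizu, Finding disjoint incompressible spanning surfaces for a link, \emph{Hiroshima Math. J.} 22 (1992), 225--236.

\bibitem{Kakimizu05}
O.~Kakimizu, Classification of the incompressible spanning surfaces for prime knots of 10 or less crossings, \emph{Hiroshima Math. J.} 35 (2005), 47--92.

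\bibitem{Kobayashi}
T.~Kobayashi, Uniqueness of minimal genus Seifert surfaces for links, \emph{Topology Appl.} 33 (1989), 265--279.

\bibitem{Lickorish}
W.~B.~R. Lickorish, \emph{An Introduction to Knot Theory}, Graduate Texts in Mathematics 175, Springer, 1997.

\bibitem{Manchon}
P.~M.~G. Manch\'on, Homogeneous links and the Seifert matrix, arXiv:1102.0890.

\bibitem{Murasugi}
K.~Murasugi, On the genus of the alternating knot I, II, \emph{J. Math. Soc. Japan} 10 (1958), 94--105, 235--248.

\bibitem{MS}
K.~Murasugi and A.~Stoimenow, The Alexander polynomial of planar even valence graphs, \emph{Adv. in Appl. Math.} 31 (2003), 440--462.

\bibitem{Stallings}
J.~R. Stallings, Constructions of fibred knots and links, \emph{Proc. Sympos. Pure Math.} 32, Part 2 (1978), 55--60.

\end{thebibliography}

\end{document}
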